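\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wG}{\widetilde\Gamma}
\newcommand{\wL}{\widetilde\Lambda}
\newcommand{\ot}{\mathbin{\bar\otimes}}

\begin{document}

\title[Ultrapowers of McDuff's factors]{A short proof that McDuff's II$_1$ factors have non-isomorphic ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boutonnet, Chifan and Ioana showed that the II$_1$ factors which McDuff attached to sequences of $0$'s and $1$'s have pairwise non-isomorphic ultrapowers, whatever the ultrafilters. We give a short, self-contained proof of their theorem. Instead of constructing invariants, we compare two ultrapowers directly. A single cancellation result shows that the two sequences have the same first term and allows us to delete it.
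\end{abstract}

\maketitle

\section{Introduction}

Ultrapowers have been a basic tool in the theory of II$_1$ factors since the work of McDuff \cite{MD70} and Connes \cite{Co76} on central sequences. They also govern its model theory: two II$_1$ factors have the same first order theory exactly when some ultrapower of the one is isomorphic to some ultrapower of the other (see \cite{FHS14}).

In \cite{BCI17}, Boutonnet, Chifan and Ioana proved that there is a continuum of such theories. They did so by showing that McDuff's factors \cite{MD69a,MD69b} remain pairwise non-isomorphic after passing to ultrapowers. Goldbring and Hart \cite{GH17} used the invariants of \cite{BCI17} to bound the complexity of sentences separating these factors. With Towsner \cite{GHT18}, they then wrote down such sentences, combining the estimates of \cite{BCI17} with a relativization procedure for formulas. More recently, Peterson \cite{Pe26} used the theorem of \cite{BCI17} to obtain a continuum of theories of full factors. Ando and Goldbring \cite{AG26} found another continuum of theories, by different methods, among matrix ultraproducts.

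The purpose of this note is to give a simpler proof of the theorem of \cite{BCI17}. It relies only on textbook facts about tracial von Neumann algebras and on the normal form theorem for amalgamated free products of groups.

\subsection{The factors and the main theorem}\label{construction}

Let $\Gamma_1,\Gamma_2,\dots$ be copies of a countable group $\Gamma$. Their direct sum $\wG$ contains the {\it tails}
\[\wG_n=\bigoplus_{i\geq n}\Gamma_i,\qquad n\geq 1.\]
The group $S_\infty$ of finitely supported permutations of $\{1,2,\dots\}$ acts on $\wG$ by permuting the summands. Adjoining letters $z_1,z_2,\dots$, one forms the groups
\begin{itemize}
\item $T_0(\Gamma)=\langle\,\wG,\,z_1,z_2,\dots\mid z_n\text{ commutes with }\wG_n,\text{ for all }n\geq 1\,\rangle$;
\item $T_1(\Gamma)=\langle\,\wG\rtimes S_\infty,\,z_1,z_2,\dots\mid z_n\text{ commutes with }\wG_n,\text{ for all }n\geq 1\,\rangle$.
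\end{itemize}
These functors come from \cite{DL69} and \cite{MD69b}, respectively.

\begin{definition}
For a finite sequence $\pmb\alpha=(\alpha_1,\dots,\alpha_k)$ of $0$'s and $1$'s, put $T_{\pmb\alpha}=T_{\alpha_1}\circ\cdots\circ T_{\alpha_k}$, the empty sequence giving the identity functor. For an infinite sequence $\pmb\alpha$, let $T_{\pmb\alpha}(\Gamma)$ be the inductive limit of the groups $T_{(\alpha_1,\dots,\alpha_k)}(\Gamma)$. Here the connecting maps are obtained by applying $T_{(\alpha_1,\dots,\alpha_k)}$ to the inclusion $\Gamma=\Gamma_1\subset T_{\alpha_{k+1}}(\Gamma)$. In both cases, put $M_{\pmb\alpha}(\Gamma)=L(T_{\pmb\alpha}(\Gamma))$.
\end{definition}

The presentations show that $T_0$ and $T_1$ commute with inductive limits. So for every non-empty sequence $\pmb\alpha$, finite or not, we have
\begin{equation}\label{shift}
T_{\pmb\alpha}(\Gamma)=T_{\alpha_1}\big(T_{(\alpha_2,\alpha_3,\dots)}(\Gamma)\big).
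\end{equation}

\begin{theorem}[Boutonnet, Chifan and Ioana]\label{main}
Let $\Gamma,\Lambda$ be countable groups and let $\pmb\alpha,\pmb\beta$ be sequences of $0$'s and $1$'s. Suppose that $\Gamma=\F_2$ if $\pmb\alpha$ is finite, and that $\Lambda=\F_2$ if $\pmb\beta$ is finite.

If $M_{\pmb\alpha}(\Gamma)^{\cU}\cong M_{\pmb\beta}(\Lambda)^{\cV}$ for some ultrafilters $\cU$ and $\cV$ on arbitrary sets, then $\pmb\alpha=\pmb\beta$.
\end{theorem}

The case $\Lambda=\Gamma$ is precisely \cite[Theorem 1.2]{BCI17}. Principal ultrafilters are allowed, so McDuff's non-isomorphism theorems are reproved along the way.

The proof uses one relation between groups. We write $G\preceq H$ if an ultraproduct of finite tensor powers of $L(H)$ can be placed between $L(G)^{\cU}$ and an algebra of the form $\prod_{\cU}(L(G)\ot Q_s)$. For $\Gamma$ non-amenable and $\Lambda$ icc, we prove the cancellation rule
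\[T_\alpha(\Gamma)\preceq T_\beta(\Lambda)\quad\Longrightarrow\quad \Gamma\preceq\Lambda\ \text{ and }\ \beta\leq\alpha.\]
An isomorphism of ultrapowers gives $\preceq$ in both directions, and Theorem \ref{main} follows by iteration. This simplifies the earlier arguments in three ways.

\begin{itemize}
\item No invariant is needed. The proof in \cite{BCI17} introduces the McDuff depth and property $\widetilde V$ at depth $k$. Both are defined recursively, through a condition with four alternating quantifiers on a residual net. That condition must be transported between residual nets and residual pairs, and the invariants are then computed by four inductions. Here all of this is replaced by the three inclusions \eqref{three}, which yield both conclusions of the cancellation rule at once.
\item To tell $T_0$ from $T_1$, both \cite{BCI17} and \cite{GHT18} rely on a study of conjugacy in amalgamated free products, followed by a spectral gap estimate for quasi-regular representations \cite[Lemmas 4.5 and 4.6]{BCI17}. We use instead that the coordinate maps $\wG\to\Gamma$ extend to $T_0(\Gamma)$. They turn a conjugating unitary directly into an invariant mean on $\Gamma$; see Lemma \ref{mean}.
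\item The quantitative residual inequalities of \cite[Section 2.3]{BCI17} give way to the remark that a fixed vector has no mass on a wandering set. Also, countably complete ultrafilters require no separate analysis.
\end{itemize}

Several ingredients are inherited. The use of the tails, and of permutations to detect $T_1$, goes back to McDuff. The two kinds of algebras in the definition of $\preceq$ occur in \cite{BCI17}, in the hypotheses of separate inductions. The idea of interlacing two families of subalgebras and taking relative commutants is also found there \cite[Lemmas 3.6 and 3.14]{BCI17}. The results of Section \ref{prelim} are known in substance, and we reprove them to keep the note self-contained.

\section{Preliminaries}\label{prelim}

\subsection{Terminology}

A {\it tracial von Neumann algebra} is a von Neumann algebra with a fixed faithful normal tracial state $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. The canonical unitaries of a group von Neumann algebra $L(G)$ are written $u_g$, and $G^t$ denotes the direct product of $t$ copies of $G$. A group is {\it icc} if every element other than $e$ has infinitely many conjugates. Direct sums of icc groups are icc, and their von Neumann algebras are factors.

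Given a tracial von Neumann algebra $Q$, we view $L(G)$ as the subalgebra $L(G)\otimes 1$ of $L(G)\ot Q$. For $E\subset G$, let $p_E$ be the orthogonal projection of $L^2(L(G)\ot Q)=\ell^2(G)\otimes L^2(Q)$ onto $\ell^2(E)\otimes L^2(Q)$. Then
\begin{equation}\label{translate}
\|p_{gEh}(u_gxu_h)\|_2=\|p_E(x)\|_2,\quad\text{for all $g,h\in G$ and $x\in L(G)\ot Q$.}
\end{equation}
If $H<G$ is a subgroup, then $p_H$ restricts to the conditional expectation onto $L(H)\ot Q$. If $EH=E$, then $p_E$ commutes with right multiplication by $L(H)\ot Q$.

\subsection{Ultraproducts}

Let $\cU$ be an ultrafilter on a set $S$, and let $M_s$, $s\in S$, be tracial von Neumann algebras. Their {\it ultraproduct} $\prod_{\cU}M_s$ consists of the norm bounded families $x=(x_s)_s$, modulo those with $\lim_{\cU}\|x_s\|_2=0$. It is a tracial von Neumann algebra, and each $x$ has a representative with $\|x_s\|\leq\|x\|$ for all $s$. If $M_s=M$ for all $s$, we obtain the {\it ultrapower} $M^{\cU}$. The next two lemmas are standard.

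\begin{lemma}\label{commutant}
Let $N_s$ be tracial von Neumann algebras and $D_s$ be tracial factors, for $s\in S$.

Then every $x\in\prod_{\cU}(N_s\ot D_s)$ which commutes with $\prod_{\cU}(1\otimes D_s)$ belongs to $\prod_{\cU}(N_s\otimes 1)$.
\end{lemma}

{\it Proof.} Let $\delta_s$ be the supremum of $\|ux_su^*-x_s\|_2$ over the unitaries $u\in 1\otimes D_s$. Choosing for each $s$ a unitary which achieves at least $\delta_s/2$, we see that $\lim_{\cU}\delta_s=0$. Let $y_s$ be the element of least $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of the elements $ux_su^*$. By uniqueness, $y_s$ commutes with $1\otimes D_s$. As $D_s$ is a factor, $y_s\in N_s\otimes 1$. Finally, $\|y_s\|\leq\|x_s\|$ and $\|x_s-y_s\|_2\leq\delta_s$, so $x=(y_s)_s$.
\hfill$\blacksquare$

\medskip

The ultrafilter $\cU$ is {\it countably incomplete} if there are numbers $\varepsilon_s>0$ with $\lim_{\cU}\varepsilon_s=0$.

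\begin{lemma}\label{incomplete}
Let $M,N$ be II$_1$ factors such that $M^{\cU}\cong N^{\cV}$ for some ultrafilters $\cU,\cV$.

Then $M^{\cU'}\cong N^{\cV'}$ for some countably incomplete ultrafilters $\cU',\cV'$.
\end{lemma}

{\it Proof.} Fix a free ultrafilter $\omega$ on $\N=\{1,2,\dots\}$. Let $\cU'$ be the ultrafilter on $S\times\N$ determined by $\lim_{\cU'}f=\lim_{k\to\omega}\lim_{s\to\cU}f(s,k)$, for bounded $f$. The numbers $\varepsilon_{(s,k)}=1/k$ show that it is countably incomplete. The map $(x_{s,k})_{s,k}\mapsto((x_{s,k})_s)_k$ is an isomorphism of $M^{\cU'}$ onto $(M^{\cU})^\omega$. Define $\cV'$ likewise. The algebras $M^{\cU}$ and $N^{\cV}$ are factors, by Lemma \ref{commutant} with $N_s=\C$. So the given isomorphism preserves the traces, and it induces an isomorphism $(M^{\cU})^\omega\cong(N^{\cV})^\omega$.
\hfill$\blacksquare$

\subsection{Tails and commutants}

We now show that an ultraproduct of tails contains the commutant of two unitaries, and that the commutant of any finite set contains an ultraproduct of tails (compare \cite[Corollaries 2.11 and 2.4]{BCI17} and \cite{GH17}). The following notion is a variant of McDuff's strongly residual subgroups \cite{MD69a}. The treatment of direct powers in Lemma \ref{examples} is also hers.

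\begin{definition}\label{pingpong}
A subgroup $H<G$ is a {\it ping-pong subgroup} if there are elements $a,b\in G$ normalizing $H$ and a partition $G\setminus H=Y\sqcup Z$ such that
\begin{itemize}
\item the sets $a^kYa^{-k}$, $k\in\Z$, are pairwise disjoint, and
\item the sets $b^kZb^{-k}$, $k\in\Z$, are pairwise disjoint.
\end{itemize}
\end{definition}

\begin{lemma}\label{examples}
Let $\Gamma$ be a countable group, $\alpha\in\{0,1\}$, $n\geq 2$ and $t\geq 1$.

Then $(\wG_n)^t<T_\alpha(\Gamma)^t$ and $\{e\}<(\F_2)^t$ are ping-pong subgroups. Moreover, $T_\alpha(\Gamma)$ is icc and non-amenable.
\end{lemma}

{\it Proof.} Put $G=T_\alpha(\Gamma)$ and $H=\wG_n$. Killing all generators other than the $z_j$ maps $G$ onto the free group on the $z_j$. Hence $G$ is non-amenable, and no non-zero power of $a=z_1$ or $b=z_n$ lies in $H$. Note that $a$ and $b$ commute with $H$.

Let $K$ be the group obtained by omitting $z_n$ and its relations from the presentation of $G$. Then $H$ embeds in $K$, as one sees by killing the $z_j$. Thus $G=K*_HK'$, where $K'=H\times\langle b\rangle$ and $a\in K$. The next two paragraphs apply equally to $G=\F_2=\langle a\rangle*\langle b\rangle$ and $H=\{e\}$.

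Every $g\in G\setminus H$ is a reduced word $g_1\cdots g_l$, with letters taken alternately from $K\setminus H$ and $K'\setminus H$. By the normal form theorem \cite[I.1.2]{Se80}, the factor containing $g_1$ depends only on $g$. Put $g$ in $Y$ if $g_1\in K'$, and in $Z$ if $g_1\in K$. Let $g\in Y$ and $k\neq 0$. If $g_l\in K'$, then $a^kg_1\cdots g_la^{-k}$ is reduced. Otherwise $l\geq 2$, and $g_la^{-k}$ is either a letter of $K\setminus H$, or an element of $H$ which can be absorbed into $g_{l-1}$. In all cases we get a reduced word beginning with $a^k$. So $a^kYa^{-k}\cap Y=\emptyset$ for all $k\neq 0$. The same argument applies to $b$ and $Z$, which settles the case $t=1$.

For general $t$, split $G^t\setminus H^t$ into two sets, according to whether the first coordinate outside $H$ lies in $Y$ or in $Z$. Conjugation by $(a,\dots,a)$ or $(b,\dots,b)$ does not change the position of that coordinate. So these two sets and these two elements satisfy Definition \ref{pingpong}.

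Finally, any $g\neq e$ in $T_\alpha(\Gamma)$ lies outside $\wG_n$ for some $n\geq 2$. It then belongs to $Y$ or $Z$, and so has infinitely many conjugates.
\hfill$\blacksquare$

\begin{lemma}\label{two}
Let $H_s<G_s$ be ping-pong subgroups and $Q_s$ be tracial von Neumann algebras, for $s\in S$.

Then there is a set $F\subset\prod_{\cU}L(G_s)$ of at most two unitaries such that
\[F'\cap\prod_{\cU}(L(G_s)\ot Q_s)\subset\prod_{\cU}(L(H_s)\ot Q_s).\]
\end{lemma}

{\it Proof.} Take $a_s,b_s,Y_s,Z_s$ as in Definition \ref{pingpong}, and let $F=\{(u_{a_s})_s,(u_{b_s})_s\}$. Suppose that $x=(x_s)_s$ commutes with $F$. By \eqref{translate}, the number
\[c=\lim_{\cU}\|p_{a_s^kY_sa_s^{-k}}(x_s)\|_2^2\]
does not depend on $k\in\Z$. Summing over $k=1,\dots,l$ and using disjointness gives $lc\leq\|x\|_2^2$, for every $l\geq1$. Hence $\lim_{\cU}\|p_{Y_s}(x_s)\|_2=0$. The same holds for $Z_s$, and therefore $x=(p_{H_s}(x_s))_s$.
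\hfill$\blacksquare$

\begin{lemma}\label{far}
Let $\cU$ be countably incomplete and $G=T_\alpha(\Gamma)$, where $\alpha\in\{0,1\}$. Let $F$ be a finite subset of $\prod_{\cU}(L(G^{t_s})\ot Q_s)$, for some integers $t_s\geq 1$ and tracial von Neumann algebras $Q_s$.

Then there are integers $n_s\geq 2$ such that $\prod_{\cU}L((\wG_{n_s})^{t_s})$ commutes with $F$. The same holds for any larger integers.
\end{lemma}

{\it Proof.} Take $\varepsilon_s>0$ with $\lim_{\cU}\varepsilon_s=0$. For $x=(x_s)_s\in F$ and $s\in S$, choose a finite sum $x_s'=\sum_g u_g\otimes q_g$ with $\|x_s-x_s'\|_2\leq\varepsilon_s$. Each generator of $G$, and so each element of $G$, commutes with $\wG_n$ for all large $n$. Hence, if $n_s$ is large enough, every $y$ in the unit ball of $L((\wG_{n_s})^{t_s})$ commutes with $x_s'$ for all $x\in F$. For such $y$ we have $\|x_sy-yx_s\|_2\leq 2\varepsilon_s$, and the conclusion follows.
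\hfill$\blacksquare$

\section{Recovering the sequence from an ultrapower}

\subsection{Cancellation and proof of the main theorem}

\begin{definition}\label{relation}
For countable groups $G$ and $H$, we write $G\preceq H$ if there is a $*$-algebra $\cB$ with
\[L(G)^{\cU}\subset\cB\subset\prod_{\cU}(L(G)\ot Q_s)\qquad\text{and}\qquad\cB\cong\prod_{\cV}L(H^{t_r}),\]
for some countably incomplete ultrafilters $\cU$ on $S$ and $\cV$ on $R$, some tracial von Neumann algebras $Q_s$, $s\in S$, and some integers $t_r\geq 1$, $r\in R$. Here $L(G)^{\cU}$ is embedded as $\prod_{\cU}(L(G)\otimes 1)$.
\end{definition}

\begin{theorem}\label{cancel}
Let $\Gamma$ be a non-amenable countable group, $\Lambda$ be an icc countable group, and $\alpha,\beta\in\{0,1\}$.
\begin{enumerate}
\item The relation $T_\alpha(\Gamma)\preceq\F_2$ does not hold.
\item If $T_\alpha(\Gamma)\preceq T_\beta(\Lambda)$, then $\Gamma\preceq\Lambda$ and $\beta\leq\alpha$.
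\end{enumerate}
\end{theorem}

We first derive the main theorem from this statement.

\medskip

{\bf Proof of Theorem \ref{main}.} For each integer $k\geq 0$ not exceeding the length of $\pmb\alpha$, put $G_k=T_{(\alpha_{k+1},\alpha_{k+2},\dots)}(\Gamma)$. Define $H_k$ in the same way from $\pmb\beta$ and $\Lambda$. If $\pmb\alpha$ has length $k$, then $G_k=\F_2$. Otherwise $G_k=T_{\alpha_{k+1}}(G_{k+1})$, by \eqref{shift}. The same applies to $H_k$. In view of Lemma \ref{examples}, all of these groups are icc and non-amenable.

By Lemma \ref{incomplete}, we may assume that $\cU$ and $\cV$ are countably incomplete. Taking $Q_s=\C$ and $t_r=1$, we get $G_0\preceq H_0$ and $H_0\preceq G_0$.

Suppose that both sequences have length at least $k$, and that $G_k\preceq H_k$ and $H_k\preceq G_k$. By Theorem \ref{cancel}(1), if one sequence has length exactly $k$, then so does the other. If both are longer, then Theorem \ref{cancel}(2), used in both directions, gives $\alpha_{k+1}=\beta_{k+1}$, $G_{k+1}\preceq H_{k+1}$ and $H_{k+1}\preceq G_{k+1}$. By induction, $\pmb\alpha=\pmb\beta$.
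\hfill$\blacksquare$

\subsection{An invariant mean}

The next lemma is the only place where we use the absence of permutations from $T_0(\Gamma)$. It takes over the role of \cite[Lemmas 4.4--4.6]{BCI17}. The device of building a mean from Fourier coefficients goes back to \cite{MvN43,Ef75}.

\begin{lemma}\label{mean}
Let $\Gamma$ be a countable group. Let $n_s\geq 1$ be integers and $Q_s$ be tracial von Neumann algebras, for $s\in S$. Suppose that a unitary $v\in\prod_{\cU}(L(T_0(\Gamma))\ot Q_s)$ satisfies
\[v^*\Big(\prod_{\cU}L(\Gamma_{n_s})\Big)v\subset\prod_{\cU}(L(\wG_{n_s+1})\ot Q_s).\]

Then $\Gamma$ is amenable.
\end{lemma}

{\it Proof.} By the presentation of $T_0(\Gamma)$, there is a homomorphism $\pi_s:T_0(\Gamma)\to\Gamma$ which identifies $\Gamma_{n_s}$ with $\Gamma$ and kills the other $\Gamma_i$ and all the $z_j$. Write $v=(v_s)_s$. For $E\subset\Gamma$, put $E_s=\pi_s^{-1}(E)$ and
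\[\mu(E)=\lim_{\cU}\|p_{E_s}(v_s)\|_2^2.\]
This is a finitely additive probability measure defined on all subsets of $\Gamma$.

Let $g\in\Gamma$, let $g_s$ be its copy in $\Gamma_{n_s}$, and put $u=(u_{g_s})_s$. By assumption $uv=vw$, where $w=(w_s)_s$ for some $w_s$ in the unit ball of $L(\wG_{n_s+1})\ot Q_s$. The set $g_sE_s=\pi_s^{-1}(gE)$ is invariant under right multiplication by $\wG_{n_s+1}\subset\ker\pi_s$. So $p_{g_sE_s}$ commutes with right multiplication by $w_s$. Together with \eqref{translate}, this gives
\[\mu(E)=\lim_{\cU}\|p_{g_sE_s}(u_{g_s}v_s)\|_2^2=\lim_{\cU}\|p_{g_sE_s}(v_sw_s)\|_2^2\leq\lim_{\cU}\|p_{g_sE_s}(v_s)\|_2^2=\mu(gE).\]
Replacing $(g,E)$ with $(g^{-1},gE)$ yields the reverse inequality. Thus $\mu$ is left invariant.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{cancel}}

Put $G=T_\alpha(\Gamma)$. In both parts we start from inclusions
\[L(G)^{\cU}\subset\cB\subset\cC:=\prod_{\cU}(L(G)\ot Q_s)\]
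as in Definition \ref{relation}. For a family $n=(n_s)_s$ of integers $n_s\geq 2$, put
\[A_n=\prod_{\cU}L(\wG_{n_s})\subset\cB\qquad\text{and}\qquad C_n=\prod_{\cU}(L(\wG_{n_s})\ot Q_s)\subset\cC.\]
We write $n+1$ for the family $(n_s+1)_s$, and $2$ for the constant family.

\medskip

(1) Suppose that $\cB\cong\prod_{\cV}L((\F_2)^{t_r})$. Lemmas \ref{examples} and \ref{two} give a finite set $F\subset\cB$ with $F'\cap\cB=\C1$. By Lemma \ref{far}, applied in $\cC$, some $A_n$ commutes with $F$. Then $A_n=\C1$, which is impossible because $\Gamma$ is non-trivial.

\medskip

(2) Identify $\cB$ with $\prod_{\cV}L(T_\beta(\Lambda)^{t_r})$. Let $\Lambda_i$ and $\wL_i$ denote the copies of $\Lambda$ and the tails in $T_\beta(\Lambda)$. For a family $m=(m_r)_r$ of integers $m_r\geq 2$, put
\[B_m=\prod_{\cV}L((\wL_{m_r})^{t_r})\subset\cB.\]
The two systems of tails interlace, in the following sense.

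\begin{itemize}
\item {\it Every $C_n$ contains some $B_m$.} Indeed, Lemmas \ref{examples} and \ref{two} give a finite set $F\subset L(G)^{\cU}\subset\cB$ with $F'\cap\cC\subset C_n$. By Lemma \ref{far}, applied in $\cB$, some $B_m$ commutes with $F$.
\item {\it Every $B_m$ contains some $A_n$.} Indeed, Lemmas \ref{examples} and \ref{two} give a finite set $F\subset\cB$ with $F'\cap\cB\subset B_m$. By Lemma \ref{far}, applied in $\cC$, some $A_n$ commutes with $F$, and $A_n\subset\cB$.
\end{itemize}

We may therefore choose $m$, then $n$, and then $m'$, such that
\begin{equation}\label{three}
B_m\subset C_2,\qquad A_n\subset B_m,\qquad B_{m'}\subset C_{n+1}.
\end{equation}
After increasing $m'$, we may assume that $d_r:=m'_r-m_r\geq 1$ for all $r$. Put
\[\Delta_r=\bigoplus_{m_r\leq i<m'_r}\Lambda_i,\qquad \cA_0=\prod_{\cU}L(\Gamma_{n_s}),\qquad \cB_0=\prod_{\cV}L((\Delta_r)^{t_r}).\]
The algebra $\cA_0$ lies in $A_n$, hence in $B_m$. It commutes with $C_{n+1}$, hence with $B_{m'}$. Moreover,
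\[L((\wL_{m_r})^{t_r})=L((\Delta_r)^{t_r})\ot L((\wL_{m'_r})^{t_r}),\]
and $L((\wL_{m'_r})^{t_r})$ is a factor because $\Lambda$ is icc. So Lemma \ref{commutant}, applied in $B_m$, shows that $\cA_0\subset\cB_0$. Since $\cB_0\subset B_m$, we obtain
\begin{equation}\label{next}
\cA_0\subset\cB_0\subset C_2.
\end{equation}

As $n_s\geq 2$, we can write $\wG_2=\Gamma_{n_s}\oplus\Sigma_s$, where $\Sigma_s$ is the sum of the remaining copies of $\Gamma$. Put $\widetilde Q_s=L(\Sigma_s)\ot Q_s$ and identify $\Gamma_{n_s}$ with $\Gamma$. Then \eqref{next} reads
\[L(\Gamma)^{\cU}\subset\cB_0\subset\prod_{\cU}(L(\Gamma)\ot\widetilde Q_s),\qquad\text{with}\quad\cB_0\cong\prod_{\cV}L(\Lambda^{d_rt_r}).\]
This proves that $\Gamma\preceq\Lambda$.

It remains to show that $\beta=1$ forces $\alpha=1$. If $\beta=1$, let $\sigma_r\in S_\infty\subset T_1(\Lambda)$ be the involution which exchanges $i$ and $i+d_r$, for $m_r\leq i<m'_r$. It conjugates $\Delta_r$ into $\wL_{m'_r}$. By \eqref{next} and \eqref{three}, the unitary $v=(u_{(\sigma_r,\dots,\sigma_r)})_r\in\cB\subset\cC$ satisfies
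\[v^*\cA_0v\subset v^*\cB_0v\subset B_{m'}\subset C_{n+1}.\]
Since $\Gamma$ is non-amenable, Lemma \ref{mean} rules out $\alpha=0$.
\hfill$\blacksquare$

\end{document}
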